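\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\mS}{\mathbb S}
\newcommand{\V}{\mathrm{Vol}}
\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathcal I}
\newcommand{\II}{\mathrm{II}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Optimal Lower Bounds for the Weighted Total Mean Curvature in $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, for convex hypersurfaces in $\R^n$, the deficit in the Kwong--Miao inequality is at least $\frac{4(n+1)}{3n}$ times the isoperimetric deficit, and that this constant is best possible. It is also the asymptotically best constant for mean convex hypersurfaces $C^1$-close to a sphere. In addition, we obtain a sharp lower bound for $\int r^pH_+\,d\mu$ for every $p\ge0$ and every closed embedded hypersurface.
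\end{abstract}

\section{Statement of the Results}

Let $\Sigma$ be a smooth, closed, embedded hypersurface in $\R^n$, $n\ge3$, enclosing a bounded region $\Omega$. Let $\nu$ be its outward unit normal, $H$ its mean curvature, and $r=|x|$ the distance to a fixed origin $O$. We write $\omega=|\mS^{n-1}|$, define $R$ by $|\Sigma|=\omega R^{n-1}$, and set
\[
\D(\Sigma)=\frac1{n-1}\int_\Sigma r^2H\,d\mu-n\V(\Omega),\qquad
\I(\Sigma)=\omega R^n-n\V(\Omega).
\]
The isoperimetric inequality says that $\I\ge0$. In \cite{KM}, Kwong and Miao used a monotone quantity along the inverse mean curvature flow to show that $\D\ge0$ when $\Sigma$ is star-shaped and $H>0$. For the same hypersurfaces, Gir\~ao and Rodrigues \cite{GR} obtained $\D\ge\I$, and Kwong and Wei \cite{KW1} strengthened this to
\begin{equation}\label{eq-KW}
\D(\Sigma)\ge\frac{n+2}{n}\,\I(\Sigma).
\end{equation}

Our first result determines the best constant for convex hypersurfaces. It is larger than the constant in \eqref{eq-KW} for every $n\ge3$, and it stays above $4/3$ as $n\to\infty$.

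\begin{thm}\label{thm-convex}
Let $\Sigma$ be a smooth, closed, convex hypersurface in $\R^n$. Then
\begin{equation}\label{eq-main}
\D(\Sigma)\ge C_n\,\I(\Sigma),\qquad C_n=\frac{4(n+1)}{3n},
\end{equation}
with equality exactly for spheres centered at $O$. The constant $C_n$ cannot be increased.
\end{thm}

The same constant appears when convexity is weakened to mean convexity.

\begin{thm}\label{thm-star}
Let $\Sigma$ be a smooth, closed hypersurface with $H>0$, star-shaped with respect to $O$. If $\la x,\nu\ra\ge\delta r$ on $\Sigma$, where $0<\delta\le1$, then
\begin{equation}\label{eq-star}
\D(\Sigma)\ge\left[C_n-\frac{1-\delta}{n}\left(\frac{n-2}3+\frac4{n-1}\right)\right]\I(\Sigma).
\end{equation}
For no $\delta<1$ can the bracket be replaced by a number larger than $C_n$.
\end{thm}

The bracket exceeds $\frac{n+2}n$ as soon as $\delta>\frac{12}{(n-1)(n-2)+12}$.

Our last result has no hypothesis on the shape of $\Sigma$ and allows any nonnegative power of $r$. Let $\Omega^*$ be the strictly outward minimizing hull of $\Omega$, that is, the largest set of least perimeter among bounded sets containing $\Omega$. Write its perimeter as $\omega R_*^{n-1}$, and let $H_+=\max\{H,0\}$.

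\begin{thm}\label{thm-general}
Let $\Omega\subset\R^n$ be a nonempty bounded open set with smooth boundary $\Sigma$. Let $p\ge0$, $k=n-2+p$ and $0\le\beta\le p\min\{n-1,\,n-3+p\}$. Then
\begin{equation}\label{eq-general}
\int_\Sigma r^pH_+\,d\mu+\beta\int_{\Omega^*}r^{p-2}\,dx\ge\Big(n-1+\frac\beta k\Big)\omega R_*^k .
\end{equation}
If $p>0$ and $\Sigma$ is connected, equality holds exactly for spheres centered at $O$.
\end{thm}

Some comments on these theorems are in order. For $n=2$ the constants in \eqref{eq-KW} and \eqref{eq-main} coincide, and the inequality for convex curves is due to Kwong, Wei, Wheeler and Wheeler \cite{KWWW}. If $\Sigma$ is star-shaped with $H>0$, then $\Omega^*=\Omega$, so \eqref{eq-KW} is contained in the case $p=2$, $\beta=2(n-1)$ of Theorem \ref{thm-general}. For such $\Sigma$, the case $p\ge2$, $\beta=0$ was proved by Wu \cite{Wu} and extended to nondecreasing convex functions of $r^2$ in \cite{KW2}. The case $p=0$ is the known Minkowski inequality for the hull, which goes back to Huisken; see \cite{FS,AFM}. When $p=0$, $n=3$ and $H\ge0$, it has recently been shown that $R_*$ may be replaced by $R$ \cite{LL,FM2}. For $p>1$ this is impossible in every dimension (Remark \ref{rem-hull}).

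Theorem \ref{thm-convex} is proved without a flow, from three divergence identities. Its constant is approached by a ball from which a small cap has been cut off. For Theorem \ref{thm-star} we push $\Sigma$ outward where $rH$ is smallest, by solving a penalized obstacle problem. Theorem \ref{thm-general} follows from a family of monotone quantities along the weak inverse mean curvature flow of Huisken and Ilmanen \cite{HI}, which was used in a similar spirit in \cite{FS,GWZ}. We have not been able to decide whether \eqref{eq-main} holds for all star-shaped hypersurfaces with $H>0$. The best constant for that class lies between $\frac{n+2}n$ and $C_n$.

\section{Proof of Theorems \ref{thm-convex} and \ref{thm-star}}

Throughout the paper, $m=n-1$. We denote the second fundamental form of $\Sigma$ by $\II$ and put $h=\la x,\nu\ra$, $x^T=x-h\nu$. When $h>0$, let
\[
c=\frac hr,\qquad y=1-c^2\in[0,1),\qquad \kappa=\frac{\II(x^T,x^T)}{|x^T|^2},
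\]
with $\kappa=0$ where $x^T=0$. We shall use the functions
\[
\Phi(y)=\int_0^1\frac{t^{m-1}\,dt}{(1-t^2y)^{1/2}},\qquad
\Psi(y)=\int_0^1\frac{t^{m-1}\,dt}{(1-t^2y)^{3/2}} .
\]
They satisfy
\begin{equation}\label{eq-ode}
\Phi+2y\Phi'=\Psi,\qquad m\Phi+2y\Phi'=(1-y)^{-1/2}.
\end{equation}
The second identity is obtained by integrating $\frac{d}{dt}[t^m(1-t^2y)^{-1/2}]$ over $[0,1]$.

\begin{prop}\label{prop-id}
If $\Sigma$ is star-shaped with $h>0$, then
\begin{align*}
m|\Sigma|&=\int_\Sigma hH\,d\mu,\\
mn\V(\Omega)&=\int_\Sigma r^2\big[(1-2y)\kappa+(1-y)(H-\kappa)\big]d\mu,\\
\omega&=\int_\Sigma r^{-m}h\big[\Psi(y)\kappa+\Phi(y)(H-\kappa)\big]d\mu .
\end{align*}
\end{prop}

\begin{proof}
The first two identities are classical formulas of Minkowski and Reilly; we derive all three together. We have $\dv_\Sigma x^T=m-hH$, and the derivatives of $r$, $h$ and $y$ in the direction $x^T$ are $ry$, $r^2y\kappa$ and $2y(1-y)-2hy\kappa$. Hence, by \eqref{eq-ode},
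\begin{align*}
\dv_\Sigma(hx^T)&=mh-h^2H+r^2y\kappa,\\
\dv_\Sigma(r^{-m}\Phi\,x^T)&=r^{-m}\big[(1-y)(m\Phi+2y\Phi')-h(\Phi H+2y\Phi'\kappa)\big]\\
&=r^{-n}h-r^{-m}h\big[\Psi\kappa+\Phi(H-\kappa)\big].
\end{align*}
Now integrate, using $\int_\Sigma h\,d\mu=n\V(\Omega)$ and $\int_\Sigma r^{-n}h\,d\mu=\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-convex}]
Let $x_0$ be the barycenter of the measure $H\,d\mu$. It is an interior point of $\Omega$, for otherwise the nonempty open subset $\{H>0\}$ of $\Sigma$ would lie in a supporting hyperplane. Since
\[
\int_\Sigma|x|^2H\,d\mu=\int_\Sigma|x-x_0|^2H\,d\mu+|x_0|^2\int_\Sigma H\,d\mu,
\]
it suffices to treat the case $x_0=O$, in which $h>0$. We also rescale so that $|\Sigma|=\omega$. Put
\[
\gamma=1-\frac1{C_n}=\frac{m+5}{4(m+2)}<\frac12 .
\]
By Proposition \ref{prop-id},
\begin{equation}\label{eq-split}
\begin{split}
\frac m{C_n}(\D-C_n\I)&=(1-\gamma)\int_\Sigma r^2H\,d\mu+\gamma mn\V(\Omega)+\omega-n|\Sigma|\\
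&=\int_\Sigma r\big[A_1\kappa+A_2(H-\kappa)\big]d\mu,
\end{split}
\end{equation}
where
\[
A_1=(1-2\gamma y)r+c\Psi r^{-m}-\frac nmc,\qquad
A_2=(1-\gamma y)r+c\Phi r^{-m}-\frac nmc .
\]
Convexity gives $0\le\kappa\le H$. We claim that $A_1$ and $A_2$ are positive, except that both vanish when $y=0$ and $r=1$.

For $a,b>0$, the inequality of arithmetic and geometric means gives
\[
ar+\frac bm\,r^{-m}\ge\frac nm(a^mb)^{1/n},
\]
with equality only if $ar=br^{-m}$. This settles the case $y=0$, and reduces the case $0<y<1$ to the inequalities
\begin{equation}\label{eq-two}
(1-2\gamma y)^m\,m\Psi>(1-y)^{m/2},\qquad (1-\gamma y)^m\,m\Phi>(1-y)^{m/2}.
\end{equation}
The second holds because $m\Phi\ge1$ and $1-\gamma y>1-y/2>\sqrt{1-y}$. For the first, suppose that $m\ge3$. Jensen's inequality for the probability measure $mt^{m-1}dt$ yields $m\Psi>(1-\frac{my}{m+2})^{-3/2}$. The inequality of means with weights $\frac12$, $\frac3{2m}$, $\frac12-\frac3{2m}$ yields
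\[
(1-y)^{\frac12}\Big(1-\frac{my}{m+2}\Big)^{\frac3{2m}}\le1-\frac y2-\frac{3y}{2(m+2)}=1-2\gamma y .
\]
These two estimates give the first inequality in \eqref{eq-two}. If $m=2$, then $2\Psi=\frac2{c(1+c)}$ and $1-2\gamma y=\frac{1+7c^2}8$, and the inequality follows from
\[
(1+7c^2)^2-32c^3(1+c)=(1-c)^2(1+2c+17c^2)>0 .
\]
This proves the claim, and with it \eqref{eq-main}.

If equality holds, \eqref{eq-split} shows that $r=1$ on the open set $\{H>0\}$, and so $H=m$ there. By connectedness this set is all of $\Sigma$, and $\Sigma$ is the unit sphere about $O$. Conversely, $\D=\I=0$ for spheres centered at $O$.

It remains to show that $C_n$ is optimal. For small $\alpha>0$, consider the convex body $K=\{|x|\le1,\ x_n\le\cos\alpha\}$. Let $s=\sin\alpha$ and $\omega'=|\mS^{m-1}|$. The spherical cap that was removed has area
\[
S=\omega's^m\Phi(s^2)=\omega's^m\Big(\frac1m+\frac{s^2}{2(m+2)}+O(s^4)\Big),
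\]
and
\[
|\partial K|=\omega-S+\frac{\omega's^m}m,\qquad n\V(K)=\omega-S+\frac{\omega's^m\cos\alpha}m .
\]
The curvature measure of $K$ corresponding to $H\,d\mu$ is supported on the unit sphere. It has mass $m(\omega-S)$ on the spherical part and $\alpha\omega's^{m-1}$ on the edge. Therefore
\[
\D(\partial K)=\frac{2\omega'}{3m}s^{m+2}+O(s^{m+4}),\qquad
\I(\partial K)=\frac{(m+1)\omega'}{2m(m+2)}s^{m+2}+O(s^{m+4}).
\]
The quotient tends to $\frac{4(m+2)}{3(m+1)}=C_n$ as $\alpha\to0$. Finally, $K$ is a Hausdorff limit of smooth convex bodies with $H>0$, and both $\D$ and $\I$ pass to the limit by the weak continuity of curvature measures \cite[Section 4.2]{S}.
\end{proof}

If $\Sigma$ is only mean convex, $\kappa$ and $H-\kappa$ may be negative, and we argue differently. We need the following two results.

\begin{thm}[Kwong--Miao \cite{KM}, Gir\~ao--Rodrigues \cite{GR}]\label{thm-known}
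If $\Sigma$ is smooth, closed and star-shaped with $H>0$, then $\D(\Sigma)\ge0$ and
\[
G(\Sigma):=\int_\Sigma r\,d\mu-n\V(\Omega)\ge\frac mn\,\I(\Sigma).
\]
\end{thm}

For a radial graph $\{e^{u(\xi)}\xi:\xi\in\mS^m\}$, let $W=\sqrt{1+|\nabla u|^2}$ and $z=1-c$, where derivatives are taken on $\mS^m$. Then $c=1/W$, $G=\int_{\mS^m}e^{nu}(W-1)\,d\xi$, and
\begin{equation}\label{eq-q}
q:=rH=\frac mW-\dv\frac{\nabla u}W=\frac{m-a^{ij}u_{ij}}W,\qquad a^{ij}=\delta^{ij}-\frac{u_iu_j}{W^2}.
\end{equation}
A subscript $0$ will refer to the hypersurface $\Sigma$ of Theorem \ref{thm-star}, and the constants in $O(\e)$ depend only on $\Sigma$ and $\delta$.

\begin{prop}\label{prop-family}
For small $\e>0$, there is a smooth family $u=u_\lambda$, $0\le\lambda\le1-\e$, starting at $u_0$ and solving
\begin{equation}\label{eq-pen}
q=m\lambda+b,\qquad b=q_0e^{(u_0-u)/\e}.
\end{equation}
It is bounded independently of $\e$, and satisfies $\partial_\lambda u>0$ and $c\ge\delta-O(\e)$. At $\lambda=1-\e$ we have $G=O(\e)$.
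\end{prop}

\begin{proof}
The function $u_0$ solves \eqref{eq-pen} for $\lambda=0$. The linearization $L$ of $q-b$ has leading part $-W^{-1}a^{ij}\nabla_i\nabla_j$ and zeroth order coefficient $b/\e>0$, so it is invertible. The solution therefore continues smoothly in $\lambda$. Since $L(\partial_\lambda u)=m$, the maximum principle gives $\partial_\lambda u>0$. In particular, $u\ge u_0$ and $b\le q_0$.

Write $b=e^{(\phi-u)/\e}$ with $\phi=u_0+\e\log q_0$. At a maximum of $u$ we have $q\ge m$, so $b\ge m\e$. Thus $u\le\max\phi-\e\log(m\e)$.

At a maximum of $|\nabla u|^2$ we have $u_{ij}u_j=0$, so the derivatives of $W$ and $a^{ij}$ in the direction $\nabla u$ vanish. Differentiate $a^{ij}u_{ij}=m-W(m\lambda+b)$ in this direction. As the curvature term in the Ricci identity on $\mS^m$ is nonnegative,
\[
0\ge\tfrac12a^{ij}(|\nabla u|^2)_{ij}\ge a^{ij}u_{ijl}u_l=\frac{Wb}\e\big(|\nabla u|^2-\la\nabla\phi,\nabla u\ra\big).
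\]
Hence $|\nabla u|\le\max|\nabla\phi|$, which gives $c\ge\delta-O(\e)$. For fixed $\e$, higher derivatives are now bounded by standard quasilinear theory \cite[Chapters 6 and 13]{GT}, and the family exists on all of $[0,1-\e]$.

Finally, \eqref{eq-q} gives $m\int c\,d\xi=\int q\,d\xi\ge m\lambda\omega$. At $\lambda=1-\e$ we obtain $\int z\,d\xi\le\e\omega$, and so $G=\int e^{nu}Wz\,d\xi=O(\e)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-star}]
Extend $u_\lambda$ to be constant in $\lambda$ on $[1-\e,1]$, and let $\D(\lambda)$ and $G(\lambda)$ refer to its graph. The normal speed $F\ge0$ of the graphs satisfies $F\,d\mu=e^{nu}\partial_\lambda u\,d\xi$. The usual variation formulas, together with $\Delta_\Sigma r^2=2m-2hH$ and $|\II|^2\ge H^2/m$, give
\begin{align*}
m\D'&=\int F\big[4hH-2m+r^2(H^2-|\II|^2)-mn\big]d\mu\\
&\le\int F\Big[4cq+\frac{m-1}mq^2-m(m+3)\Big]d\mu,\\
G'&=\int F(q+c-n)\,d\mu .
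\end{align*}
Consider the measure $d\sigma=e^{nu}\partial_\lambda u\,d\xi\,d\lambda$ on $\mS^m\times[0,1]$. Since $b\,\partial_\lambda u=-\e\,\partial_\lambda b$ and $0<b\le q_0$, we have $\int(b+b^2)\,d\sigma=O(\e)$. So when we integrate in $\lambda$, we may replace $q$ by $m\lambda$ at a cost of $O(\e)$. Using $\D(1)\ge0$ and $G(1)=O(\e)$, we find
\begin{align}
m\D(0)&\ge\int m\big[(m-1)(1-\lambda^2)+4(1-\lambda)+4\lambda z\big]d\sigma-O(\e),\label{eq-D}\\
G(0)&=\int\big[m(1-\lambda)+z\big]d\sigma+O(\e),\label{eq-G}\\
\int_0^1G\,d\lambda&=\int\lambda\big[m(1-\lambda)+z\big]d\sigma+O(\e).\label{eq-intG}
\end{align}

Next we show that $G$ cannot decrease too quickly. Let $a=1-\lambda$, $w=e^{nu}$ and $Z_0=\nabla u_0/W_0$, so that $|Z_0|^2=1-c_0^2$. By the Cauchy--Schwarz inequality and the concavity of the square root,
\[
W\ge a\la Z_0,\nabla u\ra+\sqrt{1-a^2|Z_0|^2}\ge a\la Z_0,\nabla u\ra+1-a^2z_0 .
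\]
Multiplying by $w$ and integrating by parts, we get
\[
G(\lambda)\ge-\int w\Big(\frac an\dv Z_0+a^2z_0\Big)d\xi.
\]
We split $w=w_0+(w-w_0)$. We have $w\ge w_0$, and $\dv Z_0\le mc_0$ because $q_0>0$. Therefore
\[
G(\lambda)\ge\int w_0\big(a\la Z_0,\nabla u_0\ra-a^2z_0\big)d\xi-\int(w-w_0)\Big(\frac{am}nc_0+a^2z_0\Big)d\xi .
\]
Integrate over $\lambda\in[0,1]$. Since $\la Z_0,\nabla u_0\ra=(W_0-1)(1+c_0)$ and $z_0=(W_0-1)c_0$, the first integral contributes
\[
\int w_0(W_0-1)\Big(\frac12+\frac{c_0}6\Big)d\xi\ge\Big(\frac12+\frac\delta6\Big)G(0).
\]
By Fubini's theorem and $\frac n3\le\frac m2$, the second contributes
\[
\int\Big(\frac m2a^2c_0+\frac n3a^3z_0\Big)d\sigma\le\frac m2\int(1-\lambda)^2d\sigma .
\]
Combining these estimates with \eqref{eq-intG}, we arrive at
\begin{equation}\label{eq-key}
\int\big[m(1-\lambda^2)+2\lambda z\big]d\sigma\ge\Big(1+\frac\delta3\Big)G(0)-O(\e).
\end{equation}

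Subtracting $m-1$ times the integrand of \eqref{eq-key} from the integrand of \eqref{eq-D} leaves
\begin{align*}
4m(1-\lambda)+2n\lambda z&\ge4\big[m(1-\lambda)+z\big]-4(1-\lambda)z\\
&\ge4\Big(1-\frac zm\Big)\big[m(1-\lambda)+z\big].
\end{align*}
Since $z\le1-\delta+O(\e)$, we may use \eqref{eq-G} and \eqref{eq-key} and let $\e\to0$ to obtain
\[
m\D(\Sigma)\ge\Big[(m-1)\Big(1+\frac\delta3\Big)+4-\frac{4(1-\delta)}m\Big]G(\Sigma).
\]
By Theorem \ref{thm-known}, this implies \eqref{eq-star}.

For the last assertion, note that the smooth convex examples in the proof of Theorem \ref{thm-convex} lie between concentric spheres about $O$ whose radii tend to $1$. Hence they eventually satisfy $h\ge\delta r$ for any given $\delta<1$.
\end{proof}

\section{The case of arbitrary mean curvature}

For a general $\Omega$ we use the weak inverse mean curvature flow. We say that a reduced boundary has weak mean curvature $H$ if $\int\dv_\Sigma X\,d\mu=\int H\la X,\nu\ra\,d\mu$ for all $C^1$ vector fields $X$. The following facts are taken from \cite[Sections 1, 3 and 7]{HI}; see also \cite{FM1} for the hull in all dimensions.

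\begin{thm}[Huisken and Ilmanen \cite{HI}]\label{thm-HI}
Let $\Omega$ be as in Theorem \ref{thm-general}. There is a proper Lipschitz function $u\ge0$ on $\R^n$, vanishing on $\Omega$, such that the sets $E_t=\{u<t\}$, $t>0$, and their reduced boundaries $\Sigma_t$ have the following properties.
\begin{enumerate}
\item[(a)] $E_t$ is outward minimizing, $|\Sigma_t|=\omega R_t^m$ with $R_t=e^{t/m}R_*$, and $E_t\to\Omega^*$ in $L^1$ as $t\to0$.
\item[(b)] For almost every $t$, $\Sigma_t$ has normal $\nu=\nabla u/|\nabla u|$ and weak mean curvature $H=|\nabla u|$.
\item[(c)] On $\R^n\setminus\overline\Omega$, along a sequence $\e\to0$, $u$ is the locally uniform limit of smooth functions $u_\e$ which have locally uniformly bounded gradients and solve
\[
\dv Z=W,\qquad\text{where } W=\sqrt{\e^2+|\nabla u_\e|^2},\quad Z=\nabla u_\e/W .
\]
\item[(d)] $\sup_{\Sigma_t}r/\inf_{\Sigma_t}r\to1$ as $t\to\infty$.
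\end{enumerate}
Moreover, $\partial\Omega^*$ is $C^{1,1}$ near $\Sigma$ and stationary away from $\Sigma$. Its weak mean curvature $H^*$ equals that of $\Sigma$ almost everywhere on $\Sigma\cap\partial\Omega^*$ and vanishes elsewhere.
\end{thm}

With $p$, $k$ and $\beta$ as in Theorem \ref{thm-general}, let
\[
M(t)=\int_{\Sigma_t}r^pH\,d\mu,\qquad U(t)=\int_{E_t}r^{p-2}dx,\qquad Q_\beta(t)=e^{-kt/m}(M+\beta U).
\]

\begin{prop}\label{prop-mono}
In the sense of distributions on $(0,\infty)$,
\begin{equation}\label{eq-mono}
Q_\beta'\le-\frac\beta{m^2}e^{-kt/m}(M-mkU).
\end{equation}
\end{prop}

\begin{proof}
We first check that $\nabla u_\e\to\nabla u$ in $L^2_{\rm loc}(\R^n\setminus\overline\Omega)$. Let $\varphi\ge0$ be a test function. Multiplying the equation in (c) by $\varphi(u_\e-u)$ shows that $\int\varphi W-\int\varphi\la Z,\nabla u\ra\to0$. Since $|Z|\le1$ and $\liminf\int\varphi W\ge\int\varphi|\nabla u|$, both integrals tend to $\int\varphi|\nabla u|$. It follows that, locally, $W\to|\nabla u|$ weakly-$*$ in $L^\infty$, $Z\to\nu$ in measure on $\{\nabla u\ne0\}$, and $W\to0$ in measure on $\{\nabla u=0\}$. We set $\nu=0$ on the last set. From $\nabla W=\nabla^2u_\e\,Z$ we get $\dv\big(W(\mathrm{Id}-Z\otimes Z)\big)=-W^2Z$. So for every test field $X$,
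\begin{align*}
\int W^2\la Z,X\ra&=\int W\big(\dv X-\la\nabla_ZX,Z\ra\big)\\
&\longrightarrow\int|\nabla u|\big(\dv X-\la\nabla_\nu X,\nu\ra\big)=\int|\nabla u|^2\la\nu,X\ra,
\end{align*}
by (b) and the coarea formula. As $W$ is locally bounded, the convergence of $\int W^2\la Z,X\ra$ extends to $X=\varphi\nu$. This gives $\int\varphi W^2\to\int\varphi|\nabla u|^2$, and the strong convergence follows.

Next we derive a pointwise inequality for fixed $\e$. Put $\mathcal E=\la Z,\nabla(\e^2/W)\ra$. Since $\e^2/W\le\e$, integration by parts gives
\begin{equation}\label{eq-err}
\Big|\int\psi\,\mathcal E\,dx\Big|\le\e^2\int|\psi|\,dx+\e\int|\nabla\psi|\,dx
\end{equation}
for compactly supported $\psi\in W^{1,1}$. The matrix $\nabla Z$ is similar to the symmetric matrix $B=W^{-1}P\,\nabla^2u_\e\,P$, where $P=(\mathrm{Id}-Z\otimes Z)^{1/2}$. Write $Z=|Z|e$ with $|e|=1$ and let $\tau=B(e,e)$. Then
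\[
\mathcal E=-W\la\nabla_ZZ,Z\ra=-W|Z|^2\tau,\qquad\text{so that}\qquad W\tau=-\mathcal E+\frac{\e^2}W\tau .
\]
As $\tr B=W$, we deduce
\begin{equation}\label{eq-newton}
\tr\big((\nabla Z)^2\big)=|B|^2\ge\tau^2+\frac{(W-\tau)^2}m\ge\frac{W^2}m+\frac2m\mathcal E-\e^2 .
\end{equation}

Let $f=r^p\in W^{2,1}_{\rm loc}(\R^n)$ and
\[
Y=f(WZ-\nabla_ZZ)+\la\nabla f,Z\ra Z-\nabla f .
\]
Direct computation gives
\begin{align*}
\la Y,\nabla u_\e\ra&=f\big(|\nabla u_\e|^2+\mathcal E\big)-\frac{\e^2}W\la\nabla f,Z\ra,\\
\dv Y&=f\big[W^2-\tr\big((\nabla Z)^2\big)\big]+2W\la\nabla f,Z\ra-\Delta f+\nabla^2f(Z,Z).
\end{align*}
Let $\zeta=\la Z,\nabla r\ra\in[-1,1]$. Using first $|Z|\le1$, then $\beta\le p(m+p-2)$, and then $\beta\le pm$, we have
\begin{align*}
r^{2-p}\big(\Delta f-\nabla^2f(Z,Z)\big)&\ge p\big(m+p-2+(2-p)\zeta^2\big)\\
&\ge\beta+(pm-\beta)\zeta^2\\
&\ge\beta+(pm-\beta)\Big(\frac{2\zeta rW}m-\frac{r^2W^2}{m^2}\Big).
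\end{align*}
Together with \eqref{eq-newton}, this yields
\[
\dv Y\le\Big(\frac km-\frac\beta{m^2}\Big)r^pW^2+\frac{2\beta}mr^{p-1}\partial_ru_\e-\beta r^{p-2}+f\Big(\e^2-\frac2m\mathcal E\Big).
\]

Let $\chi\ge0$ be smooth with compact support in $(t_1,t_2)$, where $t_1>0$. For small $\e$, the function $\chi(u_\e)$ vanishes near the boundary of $\{t_1<u<t_2\}$. Multiply by it, integrate by parts over this set, and let $\e\to0$. The terms containing $\mathcal E$ disappear by \eqref{eq-err}, and we obtain
\[
-\int\chi'(u)r^p|\nabla u|^2\le\int\chi(u)\Big[\Big(\frac km-\frac\beta{m^2}\Big)r^p|\nabla u|^2+\frac{2\beta}mr^{p-1}\partial_ru-\beta r^{p-2}\Big].
\]
Now $\int\chi(u)r^{p-2}dx=-\int\chi'U\,dt$, and $\int_{\Sigma_t}r^{p-1}\la\nabla r,\nu\ra\,d\mu=kU$ for almost every $t$. So the coarea formula gives
\[
(M+\beta U)'\le\Big(\frac km-\frac\beta{m^2}\Big)M+\frac{2\beta k}mU,
\]
which is equivalent to \eqref{eq-mono}.
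\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-general}]
All statements about $t$ are understood outside a null set. By (a) and Reshetnyak's continuity theorem, the integral over $\Sigma_t$ of any continuous function of $(x,\nu)$ converges, as $t\to0$, to its integral over $\partial\Omega^*$. For a smooth vector field $X$, (b) gives
\[
\Big|M(t)-\int_{\Sigma_t}\dv_{\Sigma_t}X\,d\mu\Big|\le\|\nabla u\|_\infty\int_{\Sigma_t}|X-r^p\nu|\,d\mu .
\]
Let $t\to0$, and then let $X\to r^p\nu$ in $L^1(\partial\Omega^*)$. We find
\begin{equation}\label{eq-start}
\lim_{t\to0}M(t)=\int_{\partial\Omega^*}r^pH^*\,d\mu\le\int_\Sigma r^pH_+\,d\mu .
\end{equation}

For large $t$, the set $E_t$ lies between the balls about $O$ of radii $\inf_{\Sigma_t}r$ and $\sup_{\Sigma_t}r$. Since balls and $E_t$ are outward minimizing, $R_t$ lies between these radii. By (d), $kU=(1+o(1))\omega R_t^k$ and
\[
M\ge\inf_{\Sigma_t}r^{p-1}\int_{\Sigma_t}H\la x,\nu\ra\,d\mu=m|\Sigma_t|\inf_{\Sigma_t}r^{p-1}=(1+o(1))\,m\omega R_t^k .
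\]
Hence
\begin{equation}\label{eq-end}
\liminf_{t\to\infty}Q_\beta(t)\ge\Big(m+\frac\beta k\Big)\omega R_*^k .
\end{equation}
By Proposition \ref{prop-mono}, $Q_0$ is nonincreasing. Thus $M(t)\ge m\omega R_t^k$ for all $t$.

We claim that $M\ge mkU$, with equality only if $E_t$ is a ball centered at $O$. If $p<2$, then $r^{p-2}$ is strictly decreasing, and the volume of $E_t$ is at most that of a ball of radius $R_t$. So $kU\le\omega R_t^k$, with equality only for the centered ball. If $p\ge2$, we apply (b) with $X=r^{p-1}x$, as in the weighted Minkowski formulas of \cite{K}:
\[
M\ge\int_{\Sigma_t}\dv_{\Sigma_t}(r^{p-1}x)\,d\mu\ge m\int_{\Sigma_t}r^{p-1}d\mu\ge mkU .
\]
Equality forces $\nu=\nabla r$ almost everywhere, so $E_t$ is again a centered ball. This proves the claim.

It follows from \eqref{eq-mono} that $Q_\beta$ is nonincreasing for every admissible $\beta$. Now \eqref{eq-start} and \eqref{eq-end} imply \eqref{eq-general}.

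Suppose that $p>0$ and equality holds, so that $Q_\beta\equiv(m+\beta/k)\omega R_*^k$. If $\beta>0$, then $M=mkU$ by \eqref{eq-mono}. If $\beta=0$, then $M=m\omega R_t^k$. The lower bound for $Q_{\beta'}$ with an admissible $\beta'>0$ then gives $kU\ge\omega R_t^k$, and again $M=mkU$. In both cases the sets $E_t$ are balls centered at $O$, and so is $\Omega^*$. As $\partial\Omega^*$ is stationary away from $\Sigma$, it is contained in $\Sigma$, and it equals $\Sigma$ if $\Sigma$ is connected. Conversely, spheres centered at $O$ give equality.
\end{proof}

\begin{remark}\label{rem-hull}
For $p>1$, one cannot replace $R_*$ by $R$ in Theorem \ref{thm-general}, even if $H>0$. Let $\Omega$ be the union of $N$ disjoint ellipsoids with semi-axes $1,\dots,1,\frac1{3N}$, stacked inside the ball of radius $2$ about $O$. Each has total mean curvature at most $m\omega$, so the left side of \eqref{eq-general} is $O(N)$. But $R^k$ grows like $N^{k/m}$, and $k>m$.
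\end{remark}

\begin{thebibliography}{99}

\bibitem{AFM} V. Agostiniani, M. Fogagnolo and L. Mazzieri, \emph{Minkowski inequalities via nonlinear potential theory}, Arch. Ration. Mech. Anal. \textbf{244} (2022), 51--85.

\bibitem{FM1} M. Fogagnolo and L. Mazzieri, \emph{Minimising hulls, $p$-capacity and isoperimetric inequality on complete Riemannian manifolds}, J. Funct. Anal. \textbf{283} (2022), 109638.

\bibitem{FM2} M. Fogagnolo and L. Mazzieri, \emph{A sharp total mean curvature inequality in $\R^3$}, arXiv:2612.06586.

\bibitem{FS} A. Freire and F. Schwartz, \emph{Mass-capacity inequalities for conformally flat manifolds with boundary}, Comm. Partial Differential Equations \textbf{39} (2014), 98--119.

\bibitem{GWZ} C. Gao, Y. Wei and R. Zhou, \emph{Weinstock inequalities for outward-minimizing domains}, arXiv:2608.11841.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

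\bibitem{GR} F. Gir\~ao and D. Rodrigues, \emph{Weighted geometric inequalities for hypersurfaces in sub-static manifolds}, Bull. Lond. Math. Soc. \textbf{52} (2020), 121--136.

\bibitem{HI} G. Huisken and T. Ilmanen, \emph{The inverse mean curvature flow and the Riemannian Penrose inequality}, J. Differential Geom. \textbf{59} (2001), 353--437.

\bibitem{K} K.-K. Kwong, \emph{An extension of Hsiung--Minkowski formulas and some applications}, J. Geom. Anal. \textbf{26} (2016), 1--23.

\bibitem{KM} K.-K. Kwong and P. Miao, \emph{A new monotone quantity along the inverse mean curvature flow in $\R^n$}, Pacific J. Math. \textbf{267} (2014), 417--422.

\bibitem{KW1} K.-K. Kwong and Y. Wei, \emph{Geometric inequalities involving three quantities in warped product manifolds}, Adv. Math. \textbf{430} (2023), 109213.

\bibitem{KW2} K.-K. Kwong and Y. Wei, \emph{Alexandrov--Fenchel type inequalities with convex weight in space forms}, arXiv:2412.08923.

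\bibitem{KWWW} K.-K. Kwong, Y. Wei, G. Wheeler and V.-M. Wheeler, \emph{On an inverse curvature flow in two-dimensional space forms}, Math. Ann. \textbf{384} (2022), 285--308.

\bibitem{LL} J. Li and X. Li, \emph{Minkowski inequality for surfaces}, arXiv:2612.06212.

\bibitem{S} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.

\bibitem{Wu} J. Wu, \emph{A note on new weighted geometric inequalities for hypersurfaces in $\R^n$}, arXiv:2311.15794.

\end{thebibliography}

\end{document}
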